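\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{On symmetric intersecting families and the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eberhard, Kahn, Narayanan and Spirkl showed that, for fixed $k\ge3$, a symmetric intersecting family in $[k]^n$ has density $O(n^{-c/k})$. Their argument rests on the influence theorem of Bourgain, Kahn, Kalai, Katznelson and Linial. We give a short, self-contained proof, which also improves the bound to $O(n^{-c})$, uniformly in $k$. The idea is to draw the family on a torus and apply Chebyshev's inequality to a local average of the distance from it.
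\end{abstract}

\maketitle

\section{Introduction}

In the Erd\H{o}s--Ko--Rado theorem~\cite{EKR} and many of its relatives, the largest intersecting families single out one coordinate. How much is lost if all coordinates must play the same role? Questions of this kind go back at least to Frankl~\cite{frankl}, whose conjecture on symmetric $3$-wise intersecting families was proved by Ellis and Narayanan~\cite{ellis} using sharp thresholds. Chang~\cite{chang} has recently found an elementary proof of that conjecture. This note gives an elementary treatment of the corresponding problem for vectors.

Write $[k]=\{1,\dots,k\}$. We call $\A\subset[k]^n$ \emph{intersecting} if for all $a,b\in\A$ there is an $i$ with $a_i=b_i$. We call a set of vectors, or a function of $n$ variables, \emph{symmetric} if it is invariant under a transitive group of permutations of the $n$ coordinates. Fixing one coordinate gives an intersecting family of density $1/k$, and for $k=2$ and odd $n$, majority vote gives a symmetric one of the same density. Eberhard, Kahn, Narayanan and Spirkl~\cite{ekns} proved that, for each fixed $k\ge3$, a symmetric intersecting family has size $O(k^n/n^{c/k})$, where $c>0$ is universal. We prove their theorem in the following stronger form.

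\begin{theorem}\label{main}
There are universal constants $c,C>0$ such that, for all $k\ge3$ and $n\ge1$, every symmetric intersecting family $\A\subset[k]^n$ satisfies $|\A|\le Ck^n/n^{c}$.
\end{theorem}

The proof in~\cite{ekns} replaces $\A$ by an up-set in a product of posets and interpolates between two measures there. It then establishes a sharp threshold in the style of Friedgut and Kalai~\cite{fk}, by combining a Margulis--Russo formula with the influence theorem of Bourgain, Kahn, Kalai, Katznelson and Linial~\cite{bkkkl}.

Our proof needs no monotonicity, threshold or influence theorem. It works with one measure and one function: we view $\A$ as a union of cubes in the torus, and consider the $\ell_\infty$-distance from this set. The intersection property makes the mean of this function large, while symmetry makes the variance of its local average small. We take for granted only textbook real analysis, chiefly Parseval's identity and the inequalities of H\"older and Minkowski. The weak hypercontractive estimate that we use is proved in a few lines.

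Several ideas are borrowed. Dinur and Friedgut~\cite{df} used the torus for an intersection problem, in the spirit of Katona's circle method~\cite{katona}, and our pairing of antipodal points is the counterpart of the pairing of complements in~\cite{ekns}. Applying hypercontractivity to derivatives is the idea of Kahn, Kalai and Linial~\cite{kkl}. The closest predecessor of our variance bound is Austin's use of that idea~\cite{austin} to approximate $\ell_\infty$-Lipschitz functions by functions of few coordinates. In Gaussian space, see also Keller, Mossel and Sen~\cite{kms} on $\ell_\infty$-neighbourhoods of symmetric sets, and Paouris, Tikhomirov and Valettas~\cite{ptv} on smoothing a function to reduce its variance. What we add is the observation that so crude a variance bound already yields Theorem~\ref{main}.

Section~\ref{sec:torus} contains the variance bound, Section~\ref{sec:proof} deduces Theorem~\ref{main} from it, and Section~\ref{sec:conc} comments on the exponent.

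\begin{remark}
As noted in~\cite{ekns}, the qualitative bound $o(k^n)$ also follows from the junta theorem of Dinur, Friedgut and Regev~\cite{dfr}, which relies on the invariance principle. For $2\log n\le k\le\sqrt n\log n$, Keller, Lifshitz and Marcus~\cite{klm} used global hypercontractivity to bound the density by $O(\exp(-ck/\log n))$; this is stronger than Theorem~\ref{main} when $k$ is much larger than $\log^2n$. Marcus~\cite{marcus} has announced a bound of the form $k^n/n^c$ for $k>C\log n$.
\end{remark}

\section{Local averages on products of circles}\label{sec:torus}

Let $\TT=\R/\Z$ be the circle of length $1$, with its usual distance $d$, and give $\TT^n$ the metric $d(x,y)=\max_i d(x_i,y_i)$. Means, variances and $L^p$-norms of functions on $\TT^n$ refer to the uniform probability measure. For bounded measurable $g\colon\TT^n\to\R$, define the \emph{local average}
\[
Tg(x)=7^n\int_{[-1/14,\,1/14]^n}g(x+z)\,dz.
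\]
We use the same letter $T$ in every dimension. This operator is self-adjoint, preserves means, and satisfies $|Tg|\le T|g|$. Any positive radius below $1/12$ would serve as well as $1/14$.

Recall that a Lipschitz function $f$ is differentiable almost everywhere. (For the piecewise linear function used in Section~\ref{sec:proof}, this is obvious.) By bounded convergence, $\partial_iTf=T\partial_if$.

\begin{theorem}\label{variance}
There is a universal constant $c>0$ such that $\Var(Tf)\le n^{-c}$ for every symmetric $1$-Lipschitz function $f\colon\TT^n\to\R$.
\end{theorem}

\begin{proof}
We first show that $T$ is slightly hypercontractive. Estimates of this kind, and the induction on dimension used to prove them, are classical; see~\cite{bonami,ag}.

\begin{claim}\label{hyper}
There is a $q>2$, independent of $n$, such that $\|Tg\|_q\le\|g\|_2$ for all bounded measurable $g\colon\TT^n\to\R$.
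\end{claim}

\begin{proof}
Put $\rho=\sin(\pi/7)/(\pi/7)<1$, and fix $q>2$ so close to $2$ that
\[
K=\tfrac12q(q-1)7^{q-2}\le\rho^{-2}.
\]

Suppose that $n=1$. We may assume that $g\ge0$ and $\E g=1$, so that $Tg$ has mean $1$ and takes values in $[0,7]$. For $j\ne0$, the operator $T$ multiplies the $j$th Fourier coefficient by $\sin(\pi j/7)/(\pi j/7)$, which has modulus at most $\rho$ because $|\sin j\theta|\le|j\sin\theta|$. Hence $\Var(Tg)\le\rho^2\Var(g)$. By Taylor's theorem, $t^q\le1+q(t-1)+K(t-1)^2$ for $t\in[0,7]$, so
\[
\|Tg\|_q^q\le1+K\Var(Tg)\le1+\Var(g)=\|g\|_2^2\le\|g\|_2^q,
\]
where the last step uses $\|g\|_2\ge1$.

For $n>1$, write $g_s=g(s,\cdot)$ for the slice of $g$ with first coordinate $s$, and let $w(s)=\|g_s\|_2$. By Minkowski's inequality and induction,
\[
\|(Tg)_s\|_q\le7\int_{-1/14}^{1/14}\|T(g_{s+t})\|_q\,dt\le Tw(s).
\]
The case $n=1$ now gives $\|Tg\|_q\le\|Tw\|_q\le\|w\|_2=\|g\|_2$.
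\end{proof}

Let $p=q/(q-1)\in(1,2)$. By H\"older's inequality and Claim~\ref{hyper}, we have $\|Tg\|_2^2=\E[g\cdot T(Tg)]\le\|g\|_p\|Tg\|_2$, and therefore
\begin{equation}\label{dual}
\|Tg\|_2\le\|g\|_p.
\end{equation}

Wherever $f$ is differentiable, $\sum_i|\partial_if|$ is its derivative along some vector in $\{-1,1\}^n$, and so is at most $1$. By symmetry, $\E|\partial_if|$ does not depend on $i$. Thus, for each $i$,
\begin{equation}\label{small}
\|\partial_if\|_p^p\le\E|\partial_if|\le1/n.
\end{equation}

Finally, Parseval's identity gives $\Var(h)\le\sum_i\|\partial_ih\|_2^2$ for every Lipschitz $h$, since $\partial_i$ multiplies the modulus of the Fourier coefficient at $\xi\in\Z^n$ by $2\pi|\xi_i|$. Taking $h=Tf$ and using \eqref{dual} and \eqref{small}, we get
\[
\Var(Tf)\le\sum_{i=1}^n\|T\partial_if\|_2^2\le\sum_{i=1}^n\|\partial_if\|_p^2\le n^{1-2/p}.
\]
This proves the theorem with $c=2/p-1>0$.
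\end{proof}

\section{Proof of the main result}\label{sec:proof}

The argument has three steps.
\begin{enumerate}
\item Replace $\A$ by a subset of $\TT^n$, and let $f$ be the distance from it.
\item Compare antipodal points to see that $f$ has mean at least $1/12$.
\item Note that $Tf\le1/14$ on our set, and apply Chebyshev's inequality.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\A$ is nonempty. The set
\[
X=\bigcup_{a\in\A}\ \prod_{i=1}^n\Bigl[\frac{a_i-1}{k},\frac{a_i}{k}\Bigr]\subset\TT^n
\]
is symmetric and has measure $|\A|/k^n$. The function $f(x)=\min_{u\in X}d(x,u)$ is symmetric, $1$-Lipschitz and piecewise linear.

\begin{claim}\label{mean}
$\E f\ge1/12$.
\end{claim}

\begin{proof}
Let $x\in\TT^n$ and $y=x+(1/2,\dots,1/2)$, and let $u$ and $v$ be points of $X$ nearest to $x$ and $y$ respectively. As $\A$ is intersecting, there is an $i$ with $d(u_i,v_i)\le1/k\le1/3$. Hence
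\[
1/2=d(x_i,y_i)\le d(x_i,u_i)+d(u_i,v_i)+d(v_i,y_i)\le f(x)+1/3+f(y).
\]
Averaging over $x$ gives $2\,\E f\ge1/6$.
\end{proof}

So $Tf$ has mean at least $1/12$. On the other hand, if $x\in X$, then $f(x+z)\le1/14$ for all $z\in[-1/14,1/14]^n$, whence $Tf(x)\le1/14$. Everywhere on $X$, then, $Tf$ lies at least $1/12-1/14=1/84$ below its mean. Chebyshev's inequality and Theorem~\ref{variance} give
\[
\frac{|\A|}{k^n}\le84^2\Var(Tf)\le84^2\,n^{-c}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conc}

We have not optimised the constants. Since $\rho^2<0.94$, one may take $q=2.01$ in Claim~\ref{hyper}, which gives $c=1/201$. In the other direction, Marcus~\cite{marcus} has announced symmetric intersecting families of size at least $k^n/n^{k\log k}$. This makes polynomial decay the right form of bound for fixed $k$, and leaves the problem of finding the best exponent as a function of $k$.

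Our argument uses very little of the intersection condition when $k$ is large: it needs only that any two points of $X$ are within $1/3$ of each other in some coordinate. In particular, Theorem~\ref{main} holds, with the same proof, for symmetric families in $(\Z/k\Z)^n$ in which any two vectors are at cyclic distance at most $k/3-1$ in some coordinate. It would be interesting to have an equally short argument that uses exact agreement to reach the best exponent.

\end{document}
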